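# Optimal Honest Confidence Sets under Local Differential Privacy, with and without Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A confidence set for a density must cover over a rough class, and one would like it to be small when the density is smooth. We determine, up to logarithmic factors, how small it can be under bounded local differential privacy. The result holds in every dimension, over Besov classes with any integrability index, and for all $L^p$ losses and the Wasserstein distance $W_1$. It covers both non-interactive and fully interactive protocols, and shows that a single round with a shared random seed does as well as unlimited interaction. Several new adaptation boundaries follow. In total variation, no adaptation over $B^s_{1,\infty}$ is possible when $s$ is smaller than the dimension. In $L^p$, interaction restores the non-private range for moderate $p$, but not for large $p$. Over Hölder classes, the private range can be strictly larger than the non-private one. The main tool is a lower bound for composite hypotheses under full interaction: a Gaussian background of energy $M$ conceals about $\sqrt M$ coefficients at the noise level from every private protocol.

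## 1 Introduction

Under $\alpha$-local differential privacy ($\alpha$-LDP), the statistician sees only messages that the individuals have randomised themselves. With $n$ individuals and $N=n\alpha^2$, a density of regularity $s$ on $[0,1]^d$ can be estimated in $L^2$ at rate $N^{-s/(2s+2d)}$, and ignorance of $s$ costs only logarithmic factors (see Duchi et al., 2018, and Butucea et al., 2020, for $d=1$). This paper is about how much of that accuracy can be certified from the same messages.

Let $\Sigma(s)\subset\Sigma(r)$ be classes of regularities $s>r$. A confidence set is *honest* if its coverage holds uniformly over $\Sigma(r)$. It *adapts* if its diameter over $\Sigma(s)$ is of the order of the estimation rate there. Without privacy, adaptation is impossible in $L^\infty$ (Low, 1997), and is possible in $L^2$ exactly when $s\le2r$ (Cai and Low, 2006; Robins and van der Vaart, 2006; Bull and Nickl, 2013). Carpentier (2013) found the boundary $s\le pr/(p-1)$ for $L^p$ loss, $p\ge2$, in Gaussian white noise with $r\ge1/2$. Deo and Randrianarisoa (2023) showed that Wasserstein confidence sets adapt to all regularities if and only if $d\le4$.

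**Uncertainty quantification under privacy.** The closest work is that of Khan and Randrianarisoa (2026). They obtain the boundary $s\le4r/3$ for non-interactive channels, $L^2$ loss and $B^s_{2,\infty}$ classes on $[0,1]$, and ask what interaction changes. For a simple null, $L^2$ testing is known to improve with sequential interaction (Butucea et al., 2023) or shared randomness (Acharya et al., 2019; Cai et al., 2024). These testing rates suggest that the $L^2$ boundary returns to $s\le 2r$.

For other losses and classes, simple-null rates do not give the answer, because the smooth class contains perturbations that can conceal rough ones. Without privacy this effect is studied as tolerant testing (Ingster, 2001; Canonne et al., 2022; Kania et al., 2025), using the moment matching of Lepski et al. (1999). Issartel (2026) recently carried moment matching over to non-interactive and sequentially interactive LDP, for additive functionals. Fully interactive protocols, in which individuals speak repeatedly, can be exponentially more powerful than sequential ones (Joseph et al., 2020). Lower bounds against them are available for estimation and simple hypotheses (Duchi and Rogers, 2019; Joseph et al., 2019; Liu et al., 2026).

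The paper makes three contributions.

1. *The optimal diameter.* One formula gives the smallest diameter over $\Sigma(s)$ of a set honest over $\Sigma(r)$. It applies on both sides of the adaptation boundary, and the protocol class enters it through one number per resolution level.
2. *A composite lower bound under full interaction.* We bound what any private protocol can detect in a Gaussian background, by a change of variables that depends on the transcript.
3. *A universal one-round release.* In each protocol class, the same reports attain the optimal diameter for all the classes and losses considered.

## 2 Model and assumptions

**Locally private observations.** Let $X_1,\dots,X_n$ be independent with density $f$ on $[0,1]^d$. An *interactive* protocol produces a transcript $Z$, consisting of a public random seed and finitely many messages in standard Borel spaces. Each speaker is chosen from the past transcript, and draws a message using that transcript and their own observation. Individuals may speak repeatedly. The protocol is $\alpha$-LDP if changing one observation multiplies the probability of any event about $Z$ by at most $e^\alpha$. It is *non-interactive* if there is no seed and each individual sends one report $Z_i$ through a channel of their own, fixed in advance.

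Let $P_0$ be the law of $Z$ under the uniform density. Grouping the message densities by speaker gives the usual factorisation (Joseph et al., 2019; Liu et al., 2026)
$$\frac{dP_f}{dP_0}(Z)=\prod_{i=1}^n\int q_i(Z,x)f(x)\,dx,\qquad \int q_i(Z,x)\,dx=1,\quad e^{-\alpha}\le q_i\le e^\alpha. \tag{2.1}$$
Our interactive lower bounds use only (2.1). In the non-interactive case the $Z_i$ are independent, and $q_i$ depends on $Z$ only through $Z_i$.

**Besov classes.** Let $\{1\}\cup\{\psi_{jk}:j\ge0,\ 1\le k\le K_j\}$ be an orthonormal basis of $L^2([0,1]^d)$ with
$$K_j\asymp2^{jd},\qquad \Big\|\sum_k|\psi_{jk}|\Big\|_\infty\le C_\psi K_j^{1/2},\qquad \|\psi_{jk}\|_1\le C_\psi K_j^{-1/2}. \tag{2.2}$$
Periodised Daubechies wavelets qualify. So do boundary-corrected ones, if level $0$ is the orthogonal complement of the constants in the coarsest scaling space.

We measure coefficients in units of the privacy noise, and write $|\cdot|_p$ for the $\ell^p$ norm:
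$$\theta_j(f)=(N/K_j)^{1/2}\big(\langle f,\psi_{jk}\rangle\big)_k,\qquad \tau_t=\sqrt N\,K_j^{-1-t/d}.$$
For $1\le q\le\infty$, let
$$\Sigma(t)=\big\{\text{densities } f\le U:\ |\theta_j(f)|_q\le RK_j^{1/q}\tau_t\ \text{ for all } j\big\}.$$
The factor $\sqrt N$ cancels, so this is the usual wavelet ball of $B^t_{q,\infty}$. The Hölder scale is $q=\infty$.

**Losses.** For $1\le p\le\infty$ and $\omega\ge0$, put $w_j=N^{-1/2}K_j^{1-1/p-\omega/d}$. We allow any norm such that, for bounded densities $f,g$,
$$\sup_j w_j|\theta_j(f-g)|_p\ \lesssim\ \|f-g\|\ \lesssim\ \sum_jw_j|\theta_j(f-g)|_p. \tag{2.3}$$
By (2.2), the $L^p$ norm satisfies this with $\omega=0$. For regular wavelets, $W_1$ satisfies it with $p=\omega=1$ (Niles-Weed and Berthet, 2022).

**Benchmark rates.** Fix a level, and write $K=K_j$ and $\kappa=\min(1,\sqrt N/K)$. Put
$$B_t=\{y\in\mathbb R^K:\ |y|_q\le K^{1/q}\tau_t,\ |y|_\infty\le\kappa\},\qquad M_l=\max_{y\in B_s}|y|_l^l .$$
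Thus $B_t$ is the part of the class that lies below the noise. For $l\le q$ we have $M_l=K\min(\tau_s,1)^l$. For $l>q$, $M_l$ is within a factor two of $\min\{K\kappa^l,\ K\tau_s^q\kappa^{l-q},\ K^{l/q}\tau_s^l\}$. Define
$$H=\begin{cases}1+\sqrt{M_2}&\text{for interactive protocols},\\ 1+\min\{\sqrt K,(K\tau_r)^{2/3}\}&\text{for non-interactive protocols}.\end{cases}$$
The rate that we shall prove optimal is
$$\Delta(r,s)=\max_{j:K_j\le N}\ w_j\max_{y\in Y_j}|y|_p,\qquad Y_j=\{y\in B_r:\ |y|_l^l\le M_l+H\ \text{ for } l=2,4,6,\dots\}. \tag{2.4}$$
When $r=s$ we have $Y_j=B_s$, so $\delta(s)=\Delta(s,s)$ is the same for both protocol classes.

**Honest and adaptive confidence sets.** A set $C_n=C_n(Z)$ is honest over $\Sigma(r)$ if $P_f(f\in C_n)\ge1-\gamma$ for all $f\in\Sigma(r)$. Its diameter is $|C_n|$, and events involving $C_n$ are assumed measurable. Put $L=\lceil\log N\rceil$. The diameter is *of order $\rho_n$ over $\Sigma(s)$* if $\sup_{f\in\Sigma(s)}P_f(|C_n|>L^C\rho_n)\to0$ for some constant $C$. *Adaptation is possible* if some honest sets have diameter of order $\delta(s)$ over $\Sigma(s)$.

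**Standing assumptions.** We fix $0<r\le s$, $R>0$, $U>1$ and $0<\gamma<1/2$. If $p=\infty$ and $\omega=0$, we assume $r>d/q$. The privacy level satisfies $0<\alpha\le\bar\alpha$, and $N\to\infty$. Constants may depend on the fixed parameters, the basis and the loss, but not on $n$, $\alpha$ or the protocol.

## 3 The adaptation boundary

**Theorem 3.1.** *Consider either the interactive or the non-interactive $\alpha$-LDP protocols, with the corresponding $\Delta$.*

1. *There are protocols in the class and sets $C_n$, honest over $\Sigma(r)$ for every $n$, whose diameter is of order $\Delta(r,s)$ over $\Sigma(s)$ for every $s\ge r$. The protocol depends only on $n$, $\alpha$ and the basis. The set depends neither on $s$ nor on the loss. In the interactive case, the protocol has one round and uses only a shared seed.*
2. *There is a constant $C$ such that, for all protocols in the class and all sets honest over $\Sigma(r)$,*
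$$\liminf_{n\to\infty}\ \sup_{f\in\Sigma(s)}P_f\big(|C_n|\ge L^{-C}\Delta(r,s)\big)\ \ge\ \tfrac12-\gamma .$$

Any point of a confidence set is an estimator, and an estimator with a known rate gives an honest ball. The case $r=s$ therefore shows that $\delta(s)$ is the private minimax estimation rate, up to logarithmic factors.

Comparing $\Delta(r,s)$ with $\delta(s)$ is now a deterministic calculation. Appendix C carries it out in four cases, with $r<s$ throughout. Put $\chi=1$ for interactive protocols and $\chi=3/2$ for non-interactive ones.

**Corollary 3.2 ($L^p$ loss, $p\le2$).** *Let $p\le\min(2,q)$. Adaptation is possible if and only if*
$$s\le 2r/\chi\qquad\text{and}\qquad s\ge d\,(2/q-1).$$

For $p=q=2$ this contains the boundary $4r/3$ of Khan and Randrianarisoa (2026), and answers their question on interaction. The second condition is of a different kind. In total variation with $q=1$, it excludes adaptation for every $s<d$, however close $r$ is to $s$.

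**Corollary 3.3 ($L^p$ loss over $B^s_{p,\infty}$).** *Let $1\le p=q\le\infty$ and $s\ge d$. Adaptation is possible if and only if $s-r\le s/p^*$, where*
$$p^*=\max\{2,\ p,\ 2p-2-2s/d\}\quad\text{(interactive)},\qquad p^*=2\max\{2,p\}\quad\text{(non-interactive)}.$$

The non-private boundary of Carpentier (2013) corresponds to $p^*=p$. For finite $p\ge2$, interaction restores it exactly when $p\le2+2s/d$.

**Corollary 3.4 (privacy can enlarge the range).** *Consider $L^4$ loss over Hölder classes, with $s\ge d$. The condition for adaptation is as follows.*

| Data | Condition | Status |
|---|---|---|
| non-interactive LDP | $s-r\le(s+d)/8$ | necessary and sufficient |
| no privacy | $s-r\le(2s+d)/8$ | necessary |
| interactive LDP | $s-r\le(2s+2d)/8$ | necessary and sufficient |

In the middle row the benchmark is the non-private rate $n^{-s/(2s+d)}$, and logarithmic factors are again allowed. Private sets are larger in absolute terms. But for some pairs $(r,s)$, the best attainable accuracy can be certified from private data and cannot be certified from raw data.

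**Corollary 3.5 (Wasserstein loss).** *For $W_1$ and $q\ge2$,*
$$\Delta(r,s)\asymp N^{-\frac{s+1}{2s+2d}}\vee N^{-\frac{r+1}{2r+\chi d}} .$$
*Adaptation is possible for all $r<s$ if and only if $d\le2$ with interaction, and if and only if $d=1$ without it.*

## 4 Smoothness testing

Let $\mathcal H_1(\rho)$ be the set of densities in $\Sigma(r)$ at distance at least $\rho$ from $\Sigma(s)$.

**Proposition 4.1.** *Put $\rho_n=L^{-11}\Delta(r,s)$, and suppose $\rho_n\ge\delta(s)$. Uniformly over protocols in the class and tests $\Psi$,*
$$\sup_{f\in\Sigma(s)}P_f(\Psi=1)+\sup_{f\in\mathcal H_1(\rho_n)}P_f(\Psi=0)\ge1-o(1).$$

The proof, in Appendix B, explains the two terms of $M_l+H$. A perturbation is spread over random locations, so that it can be detected only through its even power sums. Its $l$-th power sum can be cancelled, up to $M_l$, by perturbations from the smooth class.

A remainder of size $H$ needs no cancelling. Without interaction, it is placed in directions that the channels measure poorly. With interaction, those directions are not known in advance. The remainder is then hidden in a Gaussian background taken from the smooth class (Lemma B.3).

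To pass to confidence sets, use the classical test
$$\Psi=\mathbb 1\{C_n\cap\Sigma(s)=\varnothing\ \text{ or }\ |C_n|>\rho/2\}. \tag{4.1}$$
On $\mathcal H_1(\rho)$ it errs only if $f\notin C_n$. On $\Sigma(s)$ it errs only if $f\notin C_n$ or $|C_n|>\rho/2$. When $\rho_n\ge\delta(s)$, Proposition 4.1 therefore gives $\sup_{\Sigma(s)}P_f(|C_n|>\rho_n/2)\ge1-2\gamma-o(1)$.

When $\rho_n<\delta(s)$, Lemma B.7 gives a diameter of at least $L^{-4}\delta(s)\ge L^{-15}\Delta(r,s)$, with probability at least $1/2-\gamma-o(1)$. This proves the second part of Theorem 3.1.

## 5 The construction

We estimate the large coefficients, and then bound the even power sums of the error. Each level with $K\le N$ is treated separately. Put
$$v(x)=L^{-8}(N/K)^{1/2}(\psi_{jk}(x))_k,\qquad z(f)=L^{-8}\theta_j(f),\qquad \bar z=\frac1n\sum_iv(X_i).$$
To *release* a matrix $V$ whose columns have $\ell^1$ norm at most $3L^2$, each individual sends $Vv(X_i)$ with Laplace noise added to every coordinate. The average report is $V\bar z+\eta$, where $\eta$ has independent coordinates with a known characteristic function $\phi$. Appendix A.1 gives the noise scale.

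**The centre.** Release the identity matrix, and set to zero the coordinates of absolute value at most $1/2$. Call the result $\hat z$. Write $u(g)=z(g)-\hat z$ and $\bar u=\bar z-\hat z$. Subtracting $V\hat z$ from any other release gives $y=V\bar u+\eta$. The statistician does this afterwards, so one round suffices. We use such vectors to estimate
$$G_\lambda=\sum_k(1-\cos\lambda\bar u_k),\qquad \lambda=1,\dots,L,$$
with an observable error bound $E$.

**With a shared seed.** For each $D\in\{1,2,4,\dots\}$ with $D\le8K$, draw a matrix with $DL^2$ rows. Its entries are independent, and each is a difference of two independent Poisson variables of mean $1/(2D)$. Replace the matrix by zero if a column has $\ell^1$ norm above $3L^2$, and release it.

Let $\hat e_{\lambda,D}$ be the average of $\cos(\lambda y_h)/\phi(\lambda)$ over the rows $h$. Let $D_\lambda$ be the smallest $D$ with $\hat e_{\lambda,D}\ge1/2$, and put
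$$\hat G_\lambda=-D_\lambda\log\hat e_{\lambda,D_\lambda},\qquad E=\max_\lambda\sqrt{D_\lambda}.$$
Reading such sums from the characteristic function of a Poisson sketch is an idea from streaming algorithms (Wang, 2024; Pettie and Wang, 2024). Here it makes the error depend on $|\bar u|_2$ rather than $\sqrt K$.

**Without a seed.** Release the identity a second time, and put
$$\hat G_\lambda=\sum_k\{1-\cos(\lambda y_k)/\phi(\lambda)\},\qquad E=L\sqrt K .$$
In this case we also compute upper bounds $W_D$ on $D^{-1/2}|V_Du(f)|_2$, for fixed $D\times K$ sign matrices $V_D$ (Appendix A.3).

**The set.** Write $(1-\cos x)^m=\sum_{\lambda=1}^mc_{m\lambda}(1-\cos\lambda x)$, where $\sum_\lambda|c_{m\lambda}|\le2^m$. For $m\le L$, put
$$U_m=1+\Big\{3^m\Big(\sum_\lambda c_{m\lambda}\hat G_\lambda+2^mE\Big)_+\Big\}^{1/(2m)}.$$
The set $C_n$ consists of all $g\in\Sigma(r)$ such that, at every level with $K\le N$,
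$$|u_k(g)|\le\min\{|z_k(g)|,1\}\ \text{ for all }k,\qquad |u(g)|_{2m}\le U_m\ \text{ for all }m\le L. \tag{5.1}$$
Without a seed, we also require $D^{-1/2}|V_Du(g)|_2\le W_D$ for all $D$. If some $D_\lambda$ is undefined, or if $N$ is below a suitable constant, we take $C_n=\Sigma(r)$.

**Theorem 5.1.** *Both protocols are $\alpha$-LDP. The coverage of $C_n$ over $\Sigma(r)$ is at least $1-\gamma$ for every $n$, and tends to one uniformly. For every $s\ge r$, its diameter is of order $\Delta(r,s)$ over $\Sigma(s)$.*

This is proved in Appendix A, and gives the first part of Theorem 3.1.

## 6 Beyond the boundary: adaptation under separation

Suppose that $\Delta(r,s)/\delta(s)$ exceeds every power of $L$, as it does outside the private ranges of Corollaries 3.2–3.5. Take $\rho=L^C\Delta(r,s)$ with $C$ large. By Theorem 5.1, both errors of the test (4.1) tend to zero. Together with Proposition 4.1, this shows that $\Delta(r,s)$ is the minimax separation rate for testing smoothness, up to logarithmic factors.

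Now report the set of Section 5 built for $\Sigma(s)$ if the test accepts, and the one built for $\Sigma(r)$ if it rejects. Coverage tends to one uniformly over $\Sigma(s)\cup\mathcal H_1(\rho)$. The diameter is of order $\delta(s)$ on the first part and $\delta(r)$ on the second.

The argument of Section 4 uses coverage only on $\Sigma(s)\cup\mathcal H_1(\rho_n)$. So the width of the removed region cannot be reduced by more than logarithmic factors.

## 7 Discussion

Up to logarithmic factors, all that interaction contributes to these confidence sets is shared randomness. This holds for every class and loss above, including those where the boundary is set by perturbations inside the smooth class.

We have not optimised the powers of $L$, and the construction is not meant for practical sample sizes. The exact logarithmic factors, and privacy levels that grow with $n$, are not treated here.

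## Notation

In the appendices $N$ is large, and hence so is $n\ge N/\bar\alpha^2$. All $o(1)$ terms are uniform over levels, densities, protocols and tests. We write $e_k$ for the coordinate vectors, $\preceq$ for the positive semidefinite order, and $\|\cdot\|_{\rm op}$ for the operator norm.

The *flat* $(m,b)$ is a vector with $m\ge1$ entries equal to $b>0$ and the others zero. The sets $B_t$ and $Y_j$ are preserved by permuting coordinates, changing their signs and shrinking them. If $y^*$ is the decreasing rearrangement of $(|y_k|)_k$, then $|y|_l^l\le(1+\log K)\max_mm(y_m^*)^l$. So for $K\le N$, restricting a maximum of $|y|_l^l$, or of $|y|_p$, over these sets to flats loses a factor of at most $2L$.

## A Privacy mechanism and confidence set

### A.1 Privacy and the centre

There are $T=O(L^2)$ releases in all, counting those of Appendix A.3. By (2.2), $|v(x)|_1\le C_\psi\sqrt NL^{-8}$. The Laplace scale
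$$b_0=6L^2T\,C_\psi\sqrt NL^{-8}/\alpha$$
therefore makes each release $(\alpha/T)$-LDP, for every value of the seed. By composition, the protocol is $\alpha$-LDP.

Each coordinate of $\eta$ has variance $\sigma^2=2b_0^2/n\le L^{-6}$. Hence $\phi(\lambda)\ge1-\lambda^2\sigma^2/2\ge1/2$ for $\lambda\le L$. Also
$$\mathbb E\exp\{\sqrt n\,\eta_k/(2b_0)\}=(1-1/(4n))^{-n}\le4/3,$$
so $\mathbb P(|\eta_k|>1/8)\le3e^{-cL^3}$. The sampling error satisfies $\mathbb E|\bar z-z(f)|_2^2\le n^{-1}\sup_x|v(x)|_1^2\lesssim L^{-16}$.

With probability $1-o(1)$, we thus have $|\bar z-z(f)|_2\le1/8$ at all $O(L)$ levels, and $|\eta|_\infty\le1/8$ in each first release. A retained coordinate then has error at most $1/4\le|z_k(f)|$. A discarded one has error $|z_k(f)|\le3/4$. Writing $u=u(f)$, we get
$$|u_k|\le\min\{|z_k(f)|,3/4\},\qquad |\bar u-u|_2\le1/8,\qquad|\bar u|_\infty\le1. \tag{A.1}$$

### A.2 Even power sums

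**Lemma A.1.** *With probability $1-o(1)$, at all levels and for all $m\le L$,*
$$|u|_{2m}\le U_m\le C\big(|u|_{2m}+E^{1/(2m)}\big).$$
*With a shared seed, moreover, $E\le CL(1+|u|_2)$.*

*Proof.* Condition on the observations and on $\hat z$, and assume (A.1). We first show that $|\hat G_\lambda-G_\lambda|\le E$ for all $\lambda\le L$.

Without a seed, $\hat G_\lambda$ is an unbiased sum of $K$ independent bounded terms. By Hoeffding's inequality, the bound fails with probability at most $2e^{-cL^2}$.

With a seed, the $\ell^1$ norm of each column is dominated by a Poisson variable of mean $L^2$. So the matrix is replaced with probability at most $Ke^{-L^2}$, and we may analyse the original one. Its rows are independent, and
$$\mathbb E\cos(\lambda y_h)=\phi(\lambda)e^{-G_\lambda/D}.$$
Hoeffding's inequality gives $|\hat e_{\lambda,D}-e^{-G_\lambda/D}|\le1/(100\sqrt D)$, except with probability $2e^{-cL^2}$. We take a union bound over levels, $\lambda$ and $D$.

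Every $D\ge2G_\lambda$ now has $\hat e_{\lambda,D}\ge e^{-1/2}-0.01>1/2$. Since $G_\lambda\le2K$, the index $D_\lambda$ exists and is at most $\max(1,4G_\lambda)$. At $D=D_\lambda$, both $\hat e_{\lambda,D}$ and $e^{-G_\lambda/D}$ are at least $0.49$. Taking logarithms gives $|\hat G_\lambda-G_\lambda|\le\sqrt{D_\lambda}$. The bound on $E$ follows from $G_\lambda\le L^2|\bar u|_2^2/2$.

In both cases, $\sum_\lambda c_{m\lambda}\hat G_\lambda$ is within $2^mE$ of $\sum_k(1-\cos\bar u_k)^m$. Since $x^2/3\le1-\cos x\le x^2/2$ on $[-1,1]$, the bounds on $U_m$ follow from (A.1) and $E\ge1$. ∎

### A.3 The additional non-interactive release

We use the matrix deviation inequality (Liaw et al., 2017). For a $D\times K$ matrix $V$ of independent signs, a bounded set $\mathcal T\subset\mathbb R^K$ and a standard Gaussian vector $G$, it states that
$$\mathbb E\sup_{x\in\mathcal T}\big||Vx|_2-\sqrt D|x|_2\big|\le C\,\mathbb E\sup_{x\in\mathcal T}|\langle G,x\rangle|.$$
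Take for $\mathcal T$ the unit $\ell^1$ ball. For each dyadic $D\le8K$, we can then fix a sign matrix $V_D$ such that
$$\big|D^{-1/2}|V_Dx|_2-|x|_2\big|\le C\sqrt{L/D}\,|x|_1\qquad\text{for all }x. \tag{A.2}$$

Individual $i$ picks a uniform row $h_i$ with their own randomness. They send $h_i$ together with $R_i$, which is $(V_Dv(X_i))_{h_i}$ plus Laplace noise of scale $b_0$. Given the observations and $\hat z$, the vector
$$\frac{\sqrt D}n\sum_iR_ie_{h_i}-D^{-1/2}V_D\hat z$$
has mean $\mu=D^{-1/2}V_D\bar u$ and covariance at most $2\sigma^2I$.

Run this release twice, and let $S_D$ be the inner product of the two vectors. It has mean $|\mu|_2^2$ and variance at most $4\sigma^2|\mu|_2^2+4\sigma^4D$. By Chebyshev's inequality,
$$\big|S_D-|\mu|_2^2\big|\le|\mu|_2^2/2+\sqrt D,$$
except with probability $O(\sigma^2)$. Also $\mathbb E\,D^{-1}|V_D(\bar u-u)|_2^2\lesssim L^{-16}$.

Put $W_D=1+\{2(S_D)_++2\sqrt D\}^{1/2}$. With probability $1-o(1)$, for all levels and all $D$,
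$$D^{-1/2}|V_Du|_2\le W_D\le C\big(D^{-1/2}|V_Du|_2+D^{1/4}\big). \tag{A.3}$$

### A.4 Proof of Theorem 5.1

By (A.1), Lemma A.1 and (A.3), coverage tends to one uniformly. Our convention for small $N$ gives honesty for every $n$.

Now let $f\in\Sigma(s)$, work on the same events, and let $g\in C_n$. By (2.2), a density bounded by $U$ has $|\theta_j|_\infty\le UC_\psi\sqrt N/K$. The first constraint in (5.1) therefore gives $u(g)\in B_r$ and $u\in B_s$. We claim that
$$u(g)\in CL\,Y_j. \tag{A.4}$$

Suppose first that there is a seed, or that $\sqrt K\le(K\tau_r)^{2/3}$. Then $E\le CLH$, and Lemma A.1 gives
$$|u(g)|_l\le CL(M_l+H)^{1/l}$$
for even $l\le2L$. For $l>2L$ the same bound holds because $|u(g)|_l\le K^{1/l}\le e$. This is (A.4).

In the remaining case, $H=1+(K\tau_r)^{2/3}$. Choose a dyadic $D\in[H^2,2H^2]$. Every $x\in B_r$ has $|x|_1\le K\tau_r\le H^{3/2}$. Apply (A.2) to $u(g)$, then (A.3), and then (A.2) to $u$. This gives
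$$|u(g)|_2^2\le CL(M_2+H).$$

If $q<2$, put $\mu=\min\{K,K(\tau_s/\kappa)^q\}$. Then $M_2\le\mu\kappa^2$ and $M_l\ge\lfloor\mu\rfloor\kappa^l$, so
$$\kappa^{l-2}M_2\le M_l+1. \tag{A.5}$$
Since $|u(g)|_l^l\le\kappa^{l-2}|u(g)|_2^2$, we obtain (A.4).

If $q\ge2$, note that $(K\tau_r)^{2/3}<\sqrt K$ means $\tau_r<K^{-1/4}$, and therefore
$$K\tau_r^2\le(K\tau_r)^{2/3}\le H. \tag{A.6}$$
Every $x\in B_r$ then has $|x|_l^l\le|x|_2^2\le H$. So $Y_j=B_r$, and (A.4) holds again.

By (2.3) and (A.4), the levels with $K\le N$ contribute at most $CL^{10}\Delta(r,s)$ to the diameter.

It remains to bound the finer levels. For $K\ge\sqrt N$ we have $\kappa=\sqrt N/K$, so $\theta_j(g)\in CB_r$ for all $g\in\Sigma(r)$. The formula for $M_l$, with $(r,p)$ in place of $(s,l)$, gives $w_j\max_{B_r}|y|_p\asymp K^{-\beta}$, where
$$\beta=\frac{\omega+r}d\quad(p\le q),\qquad \beta=\frac\omega d+\max\Big\{\frac rd-\frac1q+\frac1p,\ \frac{rq}{dp}\Big\}\quad(p>q).$$
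The standing assumptions give $\beta>0$, so the levels with $K>N$ contribute $O(N^{-\beta})$. At the last level with $K\le N$ we have $K\asymp N$, and $|y|_2^2\le K\kappa^2\lesssim1$ on $B_r$. There $B_r\subset CY_j$, which shows that $N^{-\beta}\lesssim\Delta(r,s)$. ∎

## B Lower bounds for smoothness testing and adaptation

### B.1 Likelihood ratios

Fix a protocol and a level with $K\le N$. For $\theta\in\mathbb R^K$, put
$$f_\theta=1+c_0(K/N)^{1/2}\sum_k\theta_k\psi_{jk}.$$
By (2.1), the likelihood ratio is
$$\mathcal L_\theta=\prod_{i=1}^n(1+\langle a_i,\theta\rangle),\qquad a_{ik}=c_0(K/N)^{1/2}\int(q_i(Z,x)-1)\psi_{jk}(x)\,dx .$$
Since $|q_i-1|\lesssim\alpha$, (2.2) lets us fix $c_0>0$ so that $|a_{ik}|\le n^{-1/2}$. It also gives a constant $c_1>0$ such that $f_\theta\in\Sigma(t)$ whenever $\theta\in c_1B_t$.

The polynomial $\theta\mapsto\mathbb E_0\mathcal L_\theta$ equals one near zero, and hence on all of $\mathbb C^K$. On $\Omega=\{\theta\in\mathbb R^K:|\theta|_1\le\sqrt n/2\}$, every factor of $\mathcal L_\theta$ is at least $1/2$. So $\mathcal L_\theta$ defines a probability law $P_\theta$ there, whether or not $f_\theta\ge0$. Put $a_i^\theta=a_i/(1+\langle a_i,\theta\rangle)$.

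Fix a test $\varphi(Z)\in[0,1]$, and let $F(\theta)=\mathbb E_0[\varphi\mathcal L_\theta]$.

**Lemma B.1.** *For $\theta\in\Omega$ and complex $|z|\le1$, we have $|F(\theta+ze_k)-F(\theta)|\le C|z|$.*

*Proof.* The ratio $\varrho=\mathcal L_{\theta+ze_k}/\mathcal L_\theta=\prod_i(1+za^\theta_{ik})$ has mean one under $P_\theta$. For real $|x|\le2/\sqrt n\le1/4$,
$$|1+zx|^2\le(1+2x\operatorname{Re}z)(1+2|z|^2x^2).$$
The product of the first factors over $x=a_{ik}^\theta$ also has mean one. Hence $\mathbb E_\theta|\varrho-1|^2\le e^{8|z|^2}-1$, and the Cauchy–Schwarz inequality finishes the proof. ∎

**Lemma B.2.** *Let $A_0,\dots,A_n$ be positive semidefinite, and suppose that their sum $A$ has diagonal entries at most $2$. For either choice of sign, the matrix with entries*
$$e^{\pm(A_0)_{kk'}}\prod_{i\ge1}\big(1\pm(A_i)_{kk'}\big)-1$$
*has operator norm at most $4\|A\|_{\rm op}$.*

*Proof.* Expand the matrix as $\sum_{m\ge1}(\pm1)^mE_m$, where $E_m$ collects the entrywise products of $m$ of the $A_i$. All these products are positive semidefinite, by the Schur product theorem. Comparing coefficients with the entrywise power $A^{\circ m}$ gives $0\preceq E_m\preceq A^{\circ m}/m!$.

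The same theorem gives $A^{\circ m}\preceq\|A\|_{\rm op}\,I\circ A^{\circ(m-1)}\preceq2^{m-1}\|A\|_{\rm op}I$. Finally, $\sum_{m\ge1}2^{m-1}/m!<4$. ∎

### B.2 A Gaussian background under full interaction

Let $S\subset\{1,\dots,K\}$, and let $G$ be a standard Gaussian vector in $\mathbb R^S\subset\mathbb R^K$. For $\sigma\ge0$, put
$$\bar F(\theta)=\mathbb E\big[F(\theta+\sigma G)\,\mathbb 1\{\sigma|G|_1\le\sqrt n/4\}\big].$$

**Lemma B.3.** *Suppose that $0<\sigma\le1$, $\sigma|S|\le\sqrt n/16$ and $|\theta|_1\le\sqrt n/16$. For every interactive protocol and all real $|z|\le1/8$,*
$$\Big|\frac1{|S|}\sum_{k\in S}\big\{\bar F(\theta+ze_k)-\bar F(\theta)\big\}\Big|\le\frac C{\sigma\sqrt{|S|}} .$$

*Proof.* We split the shift into two parts that depend on the transcript. The part that the protocol has measured well is absorbed by the Gaussian density, and the rest stays in the likelihood.

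*Step 1: the splitting.* Let $b_i$ be the restriction of $a_i$ to $S$, and let $M=\sum_ib_ib_i^\top$. This matrix depends on $Z$, and $M_{kk}\le1$. Let $P$ be its spectral projection onto the eigenvalues larger than $\sigma^{-2}$, and let $Q=I-P$. Then
$$P\preceq\sigma^2M,\qquad QMQ\preceq\sigma^{-2}I,\qquad (QMQ)_{kk}\le1. \tag{B.1}$$
In particular $|Pe_k|_2\le\sigma$, so $|Pe_k|_1\le\sigma\sqrt{|S|}\le\sqrt n/16$.

Let $\pi$ be the density of $\sigma G$, and let $W=\{g\in\mathbb R^S:|g|_1\le\sqrt n/4\}$. Define a sub-probability measure and a family of ratios by
$$\mathsf m(dZ,dg)=\mathbb 1_W(g)\,\pi(g)\,\mathcal L_{\theta+g}\,P_0(dZ)\,dg,\qquad \varrho_u=\frac{\pi(g-Pu)\,\mathcal L_{\theta+g+Qu}}{\pi(g)\,\mathcal L_{\theta+g}} .$$
We use only $u=0$, $u=ze_k$ and $u=z(e_k+e_{k'})$. The last two ratios are written $\varrho_k$ and $\varrho_{kk'}$.

For fixed $Z$, substitute $g'=g-Pu$. This gives
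$$\int\varphi\varrho_u\,d\mathsf m=\mathbb E_0\Big[\varphi\int_{W-Pu}\pi(g')\,\mathcal L_{\theta+g'+u}\,dg'\Big].$$
Both $W$ and $W-Pu$ lie between the $\ell^1$ balls of radii $3\sqrt n/16$ and $5\sqrt n/16$. On the larger ball, $\theta+g'+u\in\Omega$, so $\mathcal L_{\theta+g'+u}$ is a probability density.

The variable $\sigma|G|_1$ has mean at most $\sqrt n/16$, and its squared Lipschitz constant in $G$ is $\sigma^2|S|\le\sqrt n/16$. By Gaussian concentration, $\pi$ has mass at most $\epsilon_0=e^{-\sqrt n/8}$ outside the smaller ball. Therefore
$$\Big|\int\varphi\varrho_u\,d\mathsf m-\bar F(\theta+u)\Big|\le\epsilon_0,\qquad 1-\epsilon_0\le\int\varrho_u\,d\mathsf m\le1. \tag{B.2}$$

*Step 2: an identity for two shifts.* Let $\mathsf W$ be the $n\times|S|$ matrix with rows $Qb_i/(1+\langle a_i,\theta+g\rangle)$. Then
$$\varrho_u=\exp\Big\{\frac{\langle g,Pu\rangle}{\sigma^2}-\frac{|Pu|_2^2}{2\sigma^2}\Big\}\prod_i\big(1+(\mathsf Wu)_i\big).$$
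For $g\in W$, (B.1) and $|b_i|_2^2\le|S|/n$ give
$$\|\mathsf W\|_{\rm op}\le2/\sigma,\qquad\sum_i\mathsf W_{ik}^2\le4,\qquad\sum_k\mathsf W_{ik}^2\le4|S|/n. \tag{B.3}$$
In particular $|z\mathsf W_{ik}|\le1/4$. Put $\mathsf V_{ik}=z\mathsf W_{ik}/(1+z\mathsf W_{ik})$. From $1+x+x'=(1+x)(1+x')-xx'$, we obtain
$$\varrho_{kk'}=\varrho_k\varrho_{k'}T_{kk'},\qquad T_{kk'}=e^{-z^2P_{kk'}/\sigma^2}\prod_i(1-\mathsf V_{ik}\mathsf V_{ik'}).$$

*Step 3: the matrix $T$.* We have $|\mathsf V_{ik}|\le|\mathsf W_{ik}|/6$ and $|\mathsf V_{ik}-z\mathsf W_{ik}|\le\mathsf W_{ik}^2/48$. By (B.3) and the Schur test, the matrix $(\mathsf W_{ik}^2)$ has operator norm at most $4\sqrt{|S|/n}\le4/\sigma$. Hence
$$\|\mathsf V\|_{\rm op}\le\frac1{4\sigma}+\frac1{12\sigma}=\frac1{3\sigma}.$$

So $A=z^2\sigma^{-2}P+\mathsf V^\top\mathsf V$ satisfies $\|A\|_{\rm op}\le\sigma^{-2}$ and $A_{kk}\le1/64+1/9$. By Lemma B.2, the matrix $(1-T_{kk'})$ has operator norm at most $4\sigma^{-2}$. Moreover $T_{kk}\ge1-A_{kk}\ge1/2$, so $\varrho_k^2\le2\varrho_{kk}$.

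*Step 4: the second moment.* Expanding the square and using (B.2),
$$\begin{aligned}\int\Big(\sum_k(\varrho_k-1)\Big)^2d\mathsf m&\le\int\sum_{k,k'}\varrho_k\varrho_{k'}(1-T_{kk'})\,d\mathsf m+2|S|^2\epsilon_0\\&\le\frac4{\sigma^2}\sum_k\int\varrho_k^2\,d\mathsf m+2|S|^2\epsilon_0\ \le\ \frac{8|S|}{\sigma^2}+2|S|^2\epsilon_0 .\end{aligned}$$
By (B.2) and the Cauchy–Schwarz inequality, the quantity in the lemma is at most $C/(\sigma\sqrt{|S|})+C\sqrt{\epsilon_0}$. The second term is absorbed by the first, because $\sigma^2|S|\le\sqrt n$. ∎

### B.3 Channel-adapted directions

Without interaction, the poorly measured directions can be chosen in advance, as in Lam-Weil et al. (2022) and Butucea et al. (2023). Let $\bar M=\sum_i\mathbb E_0a_ia_i^\top$. For $\lambda>0$, let $\Pi$ be its spectral projection onto the eigenvalues at most $\lambda$. Since $\bar M_{kk}\le1$, we have $\operatorname{tr}(I-\Pi)\le K/\lambda$.

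**Lemma B.4.** *For a non-interactive protocol, $\theta\in\Omega$ and complex $|z|\le1$,*
$$\Big|\frac1K\sum_k\{F(\theta+z\Pi e_k)-F(\theta)\}\Big|\le C\min\{1,\sqrt{\lambda/K}\}.$$

*Proof.* Under $P_\theta$, the vectors $\Pi a_i^\theta$ are independent and centred. Their covariances $A_i$ satisfy $\sum_iA_i\preceq2\Pi\bar M\Pi$. This matrix has diagonal at most $2$ and norm at most $2\lambda$.

The ratios $\varrho_k=\prod_i(1+z(\Pi a_i^\theta)_k)$ have mean one and covariances $\prod_i(1+|z|^2(A_i)_{kk'})-1$. The covariance matrix has diagonal at most $e^2$, and norm at most $8\lambda$ by Lemma B.2. So $K^{-1}\sum_k\varrho_k$ has variance at most $\min(e^2,8\lambda/K)$, which gives the claim. ∎

### B.4 Two priors

**Lemma B.5.** *A polynomial of degree at most $L$ that is bounded by one on $[-1,1]$ has $l$-th coefficient at most $eL^l$ in absolute value. For each even $l\le L$, there is a symmetric signed measure on $[-1,1]$ of total variation at most one, whose $l$-th moment is $1/(eL^l)$ and whose other moments up to order $L$ vanish.*

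*Proof.* Bernstein's growth inequality bounds the polynomial at a complex point $z$ by $(|z|+\sqrt{1+|z|^2})^L\le e^{L|z|}$. Cauchy's estimate on $|z|=1/L$ gives the first claim.

For the second, extend the coefficient functional to $C[-1,1]$ by the Hahn–Banach theorem. Represent the extension by a measure, then symmetrise and rescale. ∎

Write $\mathcal E=\max_{y\in B_s}|y|_p$.

**Proposition B.6.** *For every protocol in the class and every flat $(m,b)\in Y_j$, there are random vectors $\Theta_0,\Theta_1$ such that*
$$f_{\Theta_0}\in\Sigma(s),\qquad f_{\Theta_1}\in\Sigma(r),\qquad|\Theta_1|_\infty\le\kappa,\qquad|\Theta_1|_p\ge L^{-9}bm^{1/p}-\mathcal E,$$
*and the two mixture laws of $Z$ are at total variation distance $o(1)$.*

*Proof.* If $m\le L$, take $\Theta_0=0$ and $\Theta_1=be_1/L$, and apply Lemma B.1. Assume from now on that $m>L$, and put $\epsilon=L^{-5}$ and $\epsilon'=L^{-8}$. We shall obtain the stronger bound $|\Theta_1|_p\ge\epsilon'bm^{1/p}/16-\mathcal E$, so we are free to halve $b$.

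*Step 1: four cases.* For even $l$ with $2\le l\le L$, let $(\mu_l,b_l)$ be a flat of $B_s$ that maximises $\mu_lb_l^l$. Then $M_l\le2L\mu_lb_l^l$. For $l>2$, maximality gives $\mu_lb_l^l\ge\mu_2b_2^l$ and $\mu_lb_l^2\le\mu_2b_2^2$. Hence $b_l\ge b_2$ and $\mu_l\le\mu_2$.

Call $l$ *matched* if $mb^l\le(8L)^{l/2}\mu_lb_l^l$. An unmatched $l$ has $4M_l<mb^l\le M_l+H$, and so
$$mb^l\le2H\qquad\text{for unmatched }l. \tag{B.4}$$

For a non-interactive protocol, suppose that $H\le2$, or that $q<2$ and $mb^2\le2M_2$. Then $(m,b/2)$ lies in the interactive set $Y_j$, by (A.5) in the second case, and we use the interactive construction. If $q<2$ and $mb^2>2M_2$, then $mb^2\le2H$. It therefore suffices to treat the following cases.

- **(a)** Interactive, $m\le\mu_2$. Take $|S|=\mu_2$, $\sigma=\epsilon b_2$ and $\Pi=I$.
- **(b)** Interactive, $m>\mu_2$. Take $|S|=m$, $\sigma=0$ and $\Pi=I$.
- **(c)** Non-interactive, $q\ge2$. Take $|S|=K$, $\sigma=0$, and $\Pi$ from Appendix B.3 with $\lambda=LK/H^2\ge L/4$.
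- **(d)** Non-interactive, $q<2$, $H>2$ and $mb^2\le2H$. Proceed as in (c), but declare every $l$ unmatched. Then (B.4) still holds, since $b\le1$.

In case (b) with $M_2>1$, every $l$ is matched. Indeed, $mb^2\le M_2+H\le4M_2\le8L\mu_2b_2^2$, so $b^2\le8Lb_2^2$. Hence $mb^l\le(8L)^{l/2}\mu_2b_2^l\le(8L)^{l/2}\mu_lb_l^l$.

*Step 2: the priors.* Let $\nu^*$ put mass $m/2$ at each of $\pm\epsilon'b$. For matched $l$, dilate the measure of Lemma B.5 by $\epsilon b_l$ and multiply it by
$$eL^lm\Big(\frac{\epsilon'b}{\epsilon b_l}\Big)^l\le e\mu_l\big(\sqrt{8L}\,L^{-2}\big)^l\le\mu_l .$$
Call the result $\varsigma_l$, and let $\varsigma$ be the sum of the $\varsigma_l$. Put $\nu_0=\varsigma^+$ and $\nu_1=\varsigma^-+\nu^*$.

These measures are symmetric and supported in $[-\epsilon,\epsilon]$, and their total mass is at most $LN$. Among the orders $1,\dots,L$, the only non-zero moments of $\nu_1-\nu_0$ are at unmatched even $l$. By (B.4), these are at most $2H\epsilon'^{\,l}$.

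For a finite symmetric measure $\nu$, let $(\zeta_i,k_i)$ be a Poisson process with intensity $\nu\otimes\mathrm{Unif}(S)$. Define
$$\xi(\nu)=\sum_i\zeta_ie_{k_i},\qquad\Theta_0=\Pi\xi(\nu_0)+\sigma G,\qquad\Theta_1=\Pi\xi(\nu_1)+\sigma G,$$
with $G$ independent of the Poisson processes.

*Step 3: membership.* Let $\nu\le\nu^*+\sum_l|\varsigma_l|$ be symmetric. There are at most $L$ components on the right. Each has mass at most $\mu'\le|S|$ and support in $[-\epsilon b',\epsilon b']$, for a flat $(\mu',b')\in B_r$.

By Poisson tail bounds, outside an event of probability $N^{-4}$, each component produces at most $L\mu'$ points, and at most $L$ at any location. The vector $\xi^\sharp$ with entries $\xi_k^\sharp=\sum_{i:k_i=k}|\zeta_i|$ then lies in $L^3\epsilon B_r$.

The signs of the $\zeta_i$ are conditionally independent and uniform. By Hoeffding's inequality, outside a further event of probability $N^{-4}$,
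$$|(\Pi\xi)_k|\le L\Big\{\sum_{k'}\Pi_{kk'}^2(\xi^\sharp_{k'})^2\Big\}^{1/2}\qquad\text{for all }k.$$
The matrix $(\Pi_{kk'}^2)$ has row and column sums at most one. It is therefore a contraction on $\ell^\infty$, and on $\ell^{q/2}$ if $q\ge2$. In every case this gives
$$\mathbb P\big(|\Pi\xi(\nu)|_\infty>\kappa/L\big)\le N^{-3}. \tag{B.5}$$
In cases (a)–(c) it also gives $\Pi\xi(\nu)\in L^{-1}B_r$ with probability $1-o(1)$. The same holds with $B_s$ when $\nu=\varsigma^\pm$. Moreover $\sigma G\in L\epsilon B_s$ with probability $1-o(1)$.

In cases (c) and (d),
$$\mathbb E|(I-\Pi)\xi(\nu^*)|_2^2=m(\epsilon'b)^2\,\frac{\operatorname{tr}(I-\Pi)}K\le\frac{m(\epsilon'b)^2}\lambda. \tag{B.6}$$
In case (d) we have $\varsigma=0$ and $H\le2(K\tau_r)^{2/3}$, so (B.6) is at most $2H^3/(LK)\le16K\tau_r^2/L$. As $q<2$, the $\ell^q$ norm of $(I-\Pi)\xi(\nu^*)$ is then $o_P(K^{1/q}\tau_r)$. We combine this with $\xi^\sharp\in L^3\epsilon B_r$ and (B.5).

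Thus in all four cases, $\Theta_0\in c_1B_s$, $\Theta_1\in c_1B_r$ and $|\Theta_1|_\infty\le\kappa$ with probability $1-o(1)$.

*Step 4: size.* The number of locations that receive exactly one point of $\nu^*$ is binomial, with mean at least $m/e$. Since $m>L$, it is at least $m/4$ with probability $1-o(1)$.

In cases (c) and (d), (B.6) and $\lambda\ge L/4$ show that $\Pi$ moves only $o_P(m)$ coordinates by more than $\epsilon'b/2$. So in every case, $|\Pi\xi(\nu^*)|_p\ge\epsilon'bm^{1/p}/16$ with probability $1-o(1)$. The rest of $\Theta_1$ is $\Pi\xi(\varsigma^-)+\sigma G$, which lies in $B_s$ by Step 3.

*Step 5: indistinguishability.* Put $\Phi(\theta)=\bar F(\theta)\mathbb 1\{|\theta|_1\le\sqrt n/16\}$, which takes values in $[0,1]$. For $0\le v\le1$, let $\xi_v=\Pi\xi((1-v)\nu_0+v\nu_1)$. Differentiating the Poisson series gives
$$\frac d{dv}\mathbb E\Phi(\xi_v)=\mathbb E\int\frac1{|S|}\sum_{k\in S}\{\Phi(\xi_v+z\Pi e_k)-\Phi(\xi_v)\}\,(\nu_1-\nu_0)(dz). \tag{B.7}$$

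The exceptional event in (B.5) contributes $O(LN^{-2})$. Outside it, $|\xi_v|_1\le K\kappa/L\le\sqrt N/L$. Also $|z\Pi e_k|_1\le\epsilon\sqrt K\le\sqrt N/L$ on the support of $\nu_1-\nu_0$. Both bounds are $o(\sqrt n)$, so the integrand equals the polynomial
$$h(z)=\frac1{|S|}\sum_{k\in S}\{\bar F(\xi_v+z\Pi e_k)-\bar F(\xi_v)\}=\sum_{l\ge1}h_lz^l .$$
By Lemma B.1 or B.4, $h$ is bounded by a constant on the unit disc, so $|h_l|\le C$. The terms with $l>L$ therefore contribute $O(LN\epsilon^L)=o(1)$ to (B.7).

If every even $l\le L$ is matched, no other terms remain. Otherwise we claim that
$$|h(z)|\le L^6/H\qquad\text{for real }|z|\le1/8.$$

- In case (a), $\sigma|S|\le\epsilon K\kappa\le\epsilon\sqrt N$, so Lemma B.3 applies. Since $\sigma^2|S|\ge\epsilon^2M_2/(2L)$, we get $|h|\le C\min(1,L^{11/2}/\sqrt{M_2})$.
- In case (b), Step 1 shows that $M_2\le1$, so $H\le2$.
- In cases (c) and (d), Lemma B.4 gives $|h|\le C\sqrt L/H$.

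On $[-1/8,1/8]$, truncating $h$ at degree $L$ changes it by at most $C8^{-L}\le1/H$. Lemma B.5 now gives $|h_l|\le CL^6(8L)^l/H$ for $l\le L$. So the unmatched terms contribute at most
$$\sum_{l\ge2}\frac{CL^6(8L)^l}H\cdot2H\epsilon'^{\,l}=O(L^{-8}).$$

Integrating (B.7) gives $|\mathbb E\Phi(\xi_1)-\mathbb E\Phi(\xi_0)|=o(1)$, uniformly in $\varphi$. Finally, condition $\Theta_0$ and $\Theta_1$ on the events of Steps 3 and 4. On these events the indicators in $\Phi$ and $\bar F$ equal one. So the two mixture expectations of $\varphi$ are within $o(1)$ of $\mathbb E\Phi(\xi_0)$ and $\mathbb E\Phi(\xi_1)$. The priors do not depend on $\varphi$, and the proposition follows. ∎

### B.5 Proofs of the lower bounds

*Proof of Proposition 4.1.* Choose a level and a flat $(m,b)\in Y_j$ with $w_jbm^{1/p}\ge\Delta(r,s)/(2L)$, and apply Proposition B.6.

Let $g\in\Sigma(s)$. Clipping the coordinates of $\theta_j(g)/c_0$ to $[-\kappa,\kappa]$ gives a vector in $CB_s$, and does not increase its distance from $\Theta_1$. We have $w_j\mathcal E\le\delta(s)\le\rho_n$, so (2.3) gives
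$$\|f_{\Theta_1}-g\|\ge cw_j\big(L^{-9}bm^{1/p}-C\mathcal E\big)\ge c(L/2-C)\rho_n\ge\rho_n .$$
The two priors are thus supported on $\Sigma(s)$ and $\mathcal H_1(\rho_n)$. Their mixtures are at total variation distance $o(1)$, which proves the claim. ∎

**Lemma B.7.** *For every interactive protocol and every set honest over $\Sigma(s)$,*
$$\sup_{f\in\Sigma(s)}P_f\big(|C_n|\ge L^{-4}\delta(s)\big)\ge\tfrac12-\gamma-o(1).$$

*Proof.* Choose a level and a flat $(m,b)\in B_s$ with $w_jbm^{1/p}\ge\delta(s)/(2L)$. Give the first $m$ coordinates of $\theta$ independent uniform values $\pm b/L$, and set the others to zero.

By Lemma B.1, flipping one sign changes the law of $Z$ by $O(1/L)$ in total variation. So any estimator of the signs makes at least $m(1/2-o(1))$ errors on average. It therefore makes at least $m/L$ errors with probability at least $1/2-o(1)$.

Now estimate the signs by a sign vector whose density lies in $C_n$, if there is one. If $f_\theta\in C_n$ and $|C_n|<L^{-4}\delta(s)$, then (2.3) shows that fewer than $m/L$ signs are wrong. Honesty gives the claim. ∎

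## C Evaluation of the rates

In this appendix $r$, $s$ and $\omega$ are divided by $d$. Put $k_t=N^{1/(2t+2)}$, so that $\tau_t=(k_t/K)^{1+t}$. Let $\Delta_K$ be the term of (2.4) at a level of size $K$. Every number in $[1,N]$ is within a constant factor of such a size.

All four corollaries have $p\le q$ and $\omega\le1$. Then
$$\Delta_K\le K^{-\omega}\min\{K/\sqrt N,\ K^{-r}\},\qquad\delta(s)\asymp k_s^{-s-\omega}, \tag{C.1}$$
since the first bound is an equality when $r=s$. Levels with $K\le k_s$ therefore never prevent adaptation.

In the non-interactive case we may take $H=1+\sqrt K$. Indeed, if $H$ is smaller, then (A.6) holds. So $Y_j$ already contains $(\tau_r,\dots,\tau_r)$, which maximises $|\cdot|_p$ on $B_r$. For both protocol classes we then have $M_2+H\asymp M_2+K^{\chi-1}$.

For finite $p$, let $a\ge0$ be the even integer with $a<p\le a+2$, and write $p=\vartheta a+(1-\vartheta)(a+2)$. Put $A_l=M_l+H$, with $M_0=K$.

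**Lemma C.1.** *Suppose that $p\le\min(2,q)$, or that $p=q<\infty$ and $K\le\sqrt N$. Then*
$$\Delta_K\asymp\min\big\{K^{-r-\omega},\ w_j(A_a^\vartheta A_{a+2}^{1-\vartheta})^{1/p}\big\}.$$

*Proof.* The upper bound follows from (C.1) and Hölder's inequality.

For the lower bound, note that $A_0,A_2,\dots$ is non-increasing and log-convex, since suprema and sums preserve log-convexity. Put $b^2=A_{a+2}/A_a\le1$ and $m=A_ab^{-a}$. Then $mb^l\le A_l$ for all even $l\ge0$, and $mb^p=A_a^\vartheta A_{a+2}^{1-\vartheta}$. In particular $1\le m\le3K$.

Take a flat with $m'=\lceil m/3\rceil$ entries. Give it height $\min(b,\tau_r)$ in the first case, where $m\ge K$, and height $\min\{b,(K/m')^{1/p}\tau_r\}$ in the second. This flat lies in $Y_j$ and attains the stated order. ∎

*Proof of Corollaries 3.2 and 3.5.* Let $\bar q=\min(q,2)$ and $K\ge k_s$. Then $M_2+1\asymp K\tau_s^{\bar q}\kappa^{2-\bar q}+1$, and Lemma C.1 gives
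$$\Delta_K\asymp K^{-\omega}\min\Big\{K^{-r},\ \frac{K^{\chi/2}}{\sqrt N}+\Gamma(K)\Big\},\qquad \Gamma(K)=K^{-s\bar q/2}\min\Big(1,\frac K{\sqrt N}\Big)^{1-\bar q/2}.$$

Take $\omega=0$. We have $\Gamma(k_s)=k_s^{-s}$. If $s<2/\bar q-1$, then $\Gamma$ grows as a positive power of $K$ on $[k_s,\sqrt N]$. At $K=k_s^{1+v}$ with small $v>0$, both $K^{-r}$ and $\Gamma(K)$ exceed $k_s^{-s}$ by a power of $N$. So adaptation fails.

Otherwise $\Gamma$ is non-increasing, and $\Delta(r,s)\asymp k_s^{-s}\vee N^{-r/(2r+\chi)}$. The second term is at most the first exactly when $s\le2r/\chi$. This proves Corollary 3.2.

For $W_1$ and $q\ge2$, we have $\omega=1/d$ and $\Gamma(K)=K^{-s}$. Maximising over $K$ gives
$$\Delta(r,s)\asymp k_s^{-s-\omega}\vee N^{-(r+\omega)/(2r+\chi)}.$$
The exponent $(s+\omega)/(2s+2)$ is at most $1/2$, and tends to $1/2$ as $s\to\infty$. So adaptation holds for all $r<s$ exactly when $\omega\ge\chi/2$. ∎

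*Proof of Corollary 3.3.* Now $s\ge1$, so the case $p\le2$ follows from Corollary 3.2. For $p=\infty$, a single coordinate of size $\min(1,\tau_r)$ at $K\asymp k_r$ gives $\Delta(r,s)\gtrsim k_r^{-r}$. This excludes adaptation.

Let $2<p<\infty$, and write $K=k_s^{1+v}$. By (C.1), only $0\le v<s/r-1$ matters. For $v\le1$ we have $K\le\sqrt N$, so Lemma C.1 applies. Its second term is $O(k_s^{-s})$ exactly when
$$A_a^\vartheta A_{a+2}^{1-\vartheta}\lesssim k_s^{1-(p-1)v}.$$
Since $a(s+1)\ge2a\ge p$,
$$M_{a+2}\le M_a=k_s^{1+v-a(s+1)v}\le k_s^{1-(p-1)v}.$$
The condition therefore reduces to $H\lesssim k_s^{1-(p-1)v}$.

Without interaction, $H\asymp k_s^{(1+v)/2}$, and the condition is $(2p-1)v\le1$. With interaction, $H=1+k_s^{\{1-(2s+1)v\}/2}$, and the condition is $\max\{p-1,\ 2p-2s-3\}\,v\le1$.

In both cases it reads $v\le1/(p^*-1)$. This threshold is below one, and beyond it the condition fails by a power of $N$. So adaptation is possible exactly when $s/r-1\le1/(p^*-1)$, that is, when $s-r\le s/p^*$. ∎

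*Proof of Corollary 3.4.* The two private statements say that adaptation is equivalent to
$$\frac{4(s-r)}{s+1}\le2-\chi. \tag{C.2}$$

For necessity, take $K\asymp k_r$ with $K\le k_r$. Then $Y_j$ contains a flat with $\lfloor K^{\chi-1}\rfloor$ entries equal to one, so $\Delta_K^4\gtrsim k_r^{\chi-2-4r}$. Comparing this with $\delta(s)^4\asymp k_r^{-4r-4(s-r)/(s+1)}$ gives (C.2).

For sufficiency we may assume equality in (C.2), because a set that is honest over a class is honest over its subclasses. Since $s\ge1$, we then have $2(s-r)\ge2-\chi$ and $2r\ge\chi$.

For $K\ge k_r$, it follows that $M_2=K^{1-2(s-r)}\tau_r^2\le K^{\chi-1}$. Using $|y|_4^4\le\tau_r^2|y|_2^2$,
$$\Delta_K^4\lesssim K^3N^{-2}\tau_r^2K^{\chi-1}=\frac{K^{\chi-2r}}N\le k_r^{\chi-2-4r}\asymp\delta(s)^4 .$$

For $k_s\le K\le k_r$, the constraint at $l=4$ gives $\Delta_K^4\le K^{-4s}+K^3H/N^2$. The last term is convex in $\log K$, so it is largest at an endpoint. It is $O(\delta(s)^4)$ at $k_s$ because $H\lesssim K$, and at $k_r$ because $H\lesssim K^{\chi-1}$ there.

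It remains to treat raw data. Take $K\asymp n^{1/(2r+1)}$ and
$$f_\zeta=1+cn^{-1/2}\sum_k\zeta_k\psi_{jk},$$
where the $\zeta_k$ are independent, equal to $\pm1$ with probability $K^{-1/2}/2$ each, and zero otherwise. For small $c$, these densities lie in $\Sigma(r)$. With probability tending to one, $\|f_\zeta-1\|_4\gtrsim cK^{-r-1/8}$.

Let $\zeta'$ be an independent copy of $\zeta$. The likelihood ratio of the mixture has second moment
$$\mathbb E\big(1+c^2\langle\zeta,\zeta'\rangle/n\big)^n\le\big\{1+(\cosh c^2-1)/K\big\}^K\le\exp(\cosh c^2-1).$$
Choose $c$ so that the total variation distance from the uniform law is at most $1/2-\gamma$. Under the uniform density, an honest set then contains both $1$ and a density at distance at least $c'K^{-r-1/8}$ from it, with probability at least $1/2-\gamma-o(1)$.

Adaptation therefore requires $s/(2s+1)\le(r+1/8)/(2r+1)$, which is $s-r\le(2s+1)/8$. Multiplying the regularities by $d$ gives the table. ∎
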